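\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{lemmaa}{Lemma A}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Moving contact lines from a Cahn--Hilliard equation]
{Moving contact lines from a dynamic boundary condition
for the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp interface limit of a Cahn--Hilliard system with a dynamic boundary
condition of Allen--Cahn type is established in two and three dimensions, for
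interfaces that meet the wall. When the mobility is large, the solutions
converge at an algebraic rate to a droplet whose contact line obeys a dynamic
contact angle law. This holds as long as the limit droplet is smooth and, in
the nonviscous case, stable. The angle $\theta\in(0,\pi)$ and the speed of the
line are arbitrary. The friction coefficient of the line is $\sin\theta$
without surface diffusion and $1$ with it, so that the vanishing surface
diffusion limit and the sharp interface limit do not commute. For a fixed
mobility, without viscosity and surface diffusion, we obtain subsequential
convergence for all times to a weak solution of the Mullins--Sekerka problem
with a dynamic contact angle.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we let the interface thickness tend to zero in a Cahn--Hilliard
system with a dynamic boundary condition. Our aim is to identify the motion of
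the line along which the interface meets the wall.

Let $0<T<\infty$ and let $\Om\subset\R^d$, $d=2$ or $3$, be a bounded domain
with smooth boundary $\G$ and outward normal $\nu$. The order parameter $u$ and
the chemical potential $\mu$ solve, for $t\in(0,T)$,
\begin{align}
&\partial_tu-m\Delta\mu=0 &&\text{in }\Om,\label{p1}\\
&\mu=\tau\ep\partial_tu-\ep\Delta u+\ep^{-1}W'(u)&&\text{in }\Om,\label{p2}\\
&\partial_\nu\mu=0&&\text{on }\G,\label{p3}\\
&\ep\partial_tu+\ep\partial_\nu u+\kappa\mu_\G=\gamma\psi'(u),\quad
\mu_\G:=-\ep\Delta_\G u+\ep^{-1}W'(u)&&\text{on }\G,\label{p4}
\end{align}
with $u(0)=u_0$. Here $\ep\in(0,1]$ is the interface thickness, $m>0$ is the
mobility and $\tau\ge0$ is the viscosity. The coefficient $\kappa\geq0$
multiplies the surface diffusion and the accompanying double well on the wall.
We take
\[
W(x):=18x^2(1-x)^2,\qquad \psi(x):=3x^2-2x^3\quad\text{for }x\in[0,1],
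\]
and extend $\psi$ by constants. Thus $0\le\psi'\le\sqrt{2W}$, with
$\psi'=\sqrt{2W}$ on $[0,1]$, and the surface tension equals $1$. The term
$-\gamma\psi$ is the customary cubic wall energy, and $\gamma\in(-1,1)$ is the
cosine of Young's angle. Systems of this type, and their limit as the surface
diffusion vanishes at fixed thickness, were studied by Colli and Fukao
\cite{CF}. The review \cite{Wu} describes the surrounding literature.

A static boundary condition holds the contact angle at Young's value. In the
theory of moving contact lines, the time derivative in \eqref{p4} serves to
release it \cite{Ja,QWS}. One would therefore like to prove which relation
between angle and speed it produces. We show that, as $\ep\searrow0$ and
$m\to\infty$, the interface $\Sigma(t)$ evolves by
\begin{equation}\label{l1}
\tau V+H=\lambda(t)\quad\text{on }\Sigma(t),\qquad\int_{\Sigma(t)}V=0,
\end{equation}
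and that the contact line $\Lambda(t)=\Sigma(t)\cap\G$ evolves by
\begin{align}
v\sin\theta&=\gamma-\cos\theta&&\text{if }\kappa=0,\label{l2}\\
v&=\gamma-\cos\theta-\kappa k&&\text{if }\kappa>0.\label{l3}
\end{align}
Here $V$ and $v$ are the normal speeds of $\Sigma$ and $\Lambda$, $H$ is the
mean curvature, $k$ is the geodesic curvature of $\Lambda$, and $\theta$ is the
contact angle. For $\tau=0$ this is a quasi-static droplet model: the interface
has constant mean curvature at each time, and the contact line drives the
evolution. Observe that \eqref{l3} does not reduce to \eqref{l2} as
$\kappa\searrow0$.

Let us review the closest results. Chen, Wang and Xu \cite{CWX} obtained the
law \eqref{l2} for circular droplets in the plane by formal asymptotic
expansions. Under Neumann conditions, the Mullins--Sekerka limit was justified
by Alikakos, Bates and Chen \cite{ABC} for interfaces away from the wall, and
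by Chen \cite{Ch} in the sense of varifolds. For the Allen--Cahn equation with
a \emph{static} angle we refer to \cite{HL,HM}. For the Allen--Cahn equation
with a dynamic condition, Giga, Onoue and Takasao \cite{GOT} obtained a
varifold limit under the assumption that the discrepancy vanishes up to the
boundary. To our knowledge, no convergence proof was available for a
Cahn--Hilliard equation with a dynamic boundary condition and a contact line.

We use the relative energy method of Fischer, Laux and Simon \cite{FLS}, which
was extended to static angles in \cite{HM} and to volume constraints in
\cite{KL}. For $\tau=0$, its coercivity rests on the principle that strict
stability implies local minimality (cf.\ \cite{AFM}). Two new difficulties
arise. If $\kappa=0$, the dynamic condition produces the trace on $\G$ of the
error in $\nabla u$, which the energy does not control. Rellich identities are
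known to bound the energy on the boundary (see, e.g., \cite{GOT}). We show that
a variation of the domain along a particular field \emph{crossing} the wall
gives an exact pointwise inequality, which controls the error itself at every
angle and speed (Lemma~\ref{wall}). If $\kappa>0$, no velocity field preserves
the width of the transition layer both in the bulk and on the wall while the
angle changes. We estimate the resulting discrepancy by a nonlinear multiplier
(Lemma~\ref{disc}).

For a fixed mobility the limit is of Mullins--Sekerka type. In that regime we
prove only a weak convergence result, without a rate. The identification of
the stress then needs the energy convergence hypothesis familiar from
\cite{LS}.

The results are stated in Section~2. Section~3 collects the uniform estimates,
Section~4 proves the convergence for large mobility, and Section~5 treats a
fixed mobility. The sections and subsections are as follows.
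\begin{itemize}
\item[1.] Introduction
\item[2.] Notation and main results
\begin{itemize}
\item[2.1.] Well-posedness
\item[2.2.] Convergence theorem for large mobility
\item[2.3.] Convergence-existence theorem for fixed mobility
\end{itemize}
\item[3.] Relative energy
\begin{itemize}
\item[3.1.] Auxiliary fields
\item[3.2.] Uniform estimates
\item[3.3.] Estimates for the stress
\end{itemize}
\item[4.] Proof of the convergence theorem
\item[5.] The case of a fixed mobility
\item[] Appendix
\end{itemize}

\section{Notation and main results}

We use the same symbol for a function and its trace, and abbreviate $\psi(u)$,
$\psi'(u)$, $W(u)$ by $\psi$, $\psi'$, $W$. On $\G$ we write $X_\nu:=X\cdot\nu$
and $X_{\rm tan}:=X-X_\nu\nu$. The energy and the stress are
\begin{gather*}
e:=\frac\ep2|\nabla u|^2+\frac W\ep,\qquad
e_\G:=\frac\ep2|\nabla_\G u|^2+\frac W\ep,\qquad
E_\ep(u):=\int_\Om e+\int_\G(\kappa e_\G-\gamma\psi),\\
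\T:=eI-\ep\nabla u\otimes\nabla u,\qquad
\T_\G:=e_\G I-\ep\nabla_\G u\otimes\nabla_\G u .
\end{gather*}

\subsection{Well-posedness}

\begin{proposition}\label{wp}
Let $u_0\in H^1(\Om)$ have its trace in $H^1(\G)$. Then
\eqref{p1}--\eqref{p4} has a unique solution with $u(0)=u_0$ and
\begin{gather*}
u\in H^1(0,T;H^1(\Om)^*)\cap L^\infty(0,T;H^1(\Om)),\qquad
\mu\in L^2(0,T;H^1(\Om)),\\
\tau\partial_tu,\ \Delta u\in L^2((0,T)\times\Om),\qquad
\partial_tu,\ \partial_\nu u,\ \kappa\Delta_\G u\in L^2((0,T)\times\G),
\end{gather*}
where \eqref{p1} and \eqref{p3} hold in variational form. For a.a.\ $t$,
\begin{equation}\label{en}
E_\ep(u(t))+\int_0^t\Bigl\{\int_\Om\bigl(m|\nabla\mu|^2+\tau\ep|\partial_tu|^2\bigr)
+\int_\G\ep|\partial_tu|^2\Bigr\}\le E_\ep(u_0).
\end{equation}
As $\kappa\searrow0$ with all other data fixed, $u$ converges in
$C([0,T];L^2(\Om))$ to the solution with $\kappa=0$.
\end{proposition}

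\begin{proof}
For $\kappa>0$ this is \cite[Proposition~2.1]{CF}, applied to $u-1/2$. The
monotone parts of the two nonlinearities are proportional cubics, the
remainders are Lipschitz, and the values of the positive coefficients play no
role. Inequality \eqref{en} follows from the approximation used there by lower
semicontinuity.

Let $\kappa\searrow0$. By \eqref{en} and by integrating \eqref{p2} over $\Om$,
the functions $u$, $\mu$, $\tau\partial_tu$ and $\partial_tu|_\G$ stay bounded
in the above spaces. Moreover, $\kappa\nabla_\G u\to0$ in $L^2$ and
$\kappa W'(u)\to0$ in $L^{4/3}$ on $(0,T)\times\G$. By the Aubin--Lions lemma
we can pass to the limit in the variational equations and in \eqref{en}. Since
$W'(u)\in L^\infty(0,T;L^2(\Om))$, the equations give the regularity of
$\Delta u$ and $\partial_\nu u$. Uniqueness follows by testing with the
difference of two solutions, as in \cite[Theorem~2.2]{CF}.
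\end{proof}

\subsection{Convergence theorem for large mobility}

We make the following assumptions on the limit droplet.
\begin{enumerate}
\item[(A1)] $A(t)\subset\Om$, $t\in[0,T]$, are open sets. Their interfaces
$\Sigma(t):=\overline{\partial A(t)\cap\Om}$ form a smooth family of compact
hypersurfaces, which separate $A(t)$ from its complement and meet $\G$
transversally along $\Lambda(t):=\partial\Sigma(t)=\Sigma(t)\cap\G\ne\emptyset$.
\end{enumerate}
Let $\chi(t)$ be the characteristic function of $A(t)$. Let $n$ be the unit
normal of $\Sigma$ pointing into $A$, and let $n_\G$ be the unit normal of
$\Lambda$ in $\G$ pointing into the wetted region. The speeds $V$ and $v$ are
positive where the droplet advances. We put $H:=-\dv_\Sigma n$ and
$k:=-\dv_\Lambda n_\G$, with $k:=0$ if $d=2$. The angle $\theta\in(0,\pi)$ is
defined on $\Lambda$ by
\[
n=\nu\cos\theta+n_\G\sin\theta,\qquad\text{so that}\quad V=v\sin\theta .
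\]
\begin{enumerate}
\item[(A2)] The family $A(t)$ solves \eqref{l1}, together with \eqref{l2} or
\eqref{l3} according to the value of $\kappa$.
\item[(A3)] If $\tau=0$, then for every $t$ and every nonzero
$h\in H^1_0(\Sigma(t))$ with zero mean,
\[
\int_{\Sigma(t)}\bigl(|\nabla_\Sigma h|^2-|\nabla_\Sigma n|^2h^2\bigr)>0 .
\]
\end{enumerate}
Assumption (A3) says that the interface is strictly stable when its volume and
its contact line are kept fixed. We set
\begin{gather*}
E(t):=|\Sigma(t)|+\kappa|\Lambda(t)|-\gamma\int_\G\chi(t),\\
\delta:=\ep+\frac1m+|E_\ep(u_0)-E(0)|+\|u_0-\chi(0)\|_{L^1(\Om)}
+\|u_0-\chi(0)\|_{L^1(\G)}.
\end{gather*}

\begin{theorem}\label{main}
Let $\tau,\kappa\ge0$ and assume {\rm(A1)--(A3)}. There are $C,\delta_0>0$ and
$\sigma\in(0,1]$, independent of $\ep$, $m$ and $u_0$, such that if
$\delta\le\delta_0$, then for a.a.\ $t\in(0,T)$
\[
\|u(t)-\chi(t)\|_{L^1(\Om)}+\|\psi(u(t))-\chi(t)\|_{L^1(\G)}
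+|E_\ep(u(t))-E(t)|\le C\delta^{\sigma/2}.
\]
If $\kappa=0$, one can take $\sigma=1$.
\end{theorem}

Data with $\delta=O(\ep+1/m)$ always exist, and they can be chosen
independently of $\kappa$; see Section~4. For $\kappa=0$ and $m=1/\ep$ the
error is thus $O(\ep^{1/2})$.

Condition (A3) holds for every spherical cap and every circular arc. Indeed,
extend $h$ by zero to the whole sphere and apply the Poincar\'e inequality,
whose extremals vanish on no open set. If $d=2$ and $\tau=0$, a connected
interface is an arc or a segment, determined by its endpoints and the area.
The limit problem is then a system of two ordinary differential equations, and
(A1)--(A3) hold until the interface touches the wall elsewhere or loses
transversality. In general we assume that a smooth solution is given, and we do
not discuss its local existence.

For $\tau=0$, spherical caps of fixed volume resting on a flat part of $\G$ are
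explicit solutions in both dimensions. Their angle $\theta(b)$ is a decreasing
function of the radius $b$ of the base, and $v=b'$, $k=(d-2)/b$.

\begin{corollary}\label{cor}
Let $\tau=0$ and $m=1/\ep$. Let $A(0)$ be a spherical cap on a flat part of
$\G$, whose curved surface touches $\G$ only along its rim and whose angle
differs from $\pi/2$ and $\arccos\gamma$. There are initial data $u_0$,
depending on $\ep$ but not on $\kappa$, such that for all small $t>0$ the limits
\[
\lim_{\ep\searrow0}\lim_{\kappa\searrow0}u(t)\qquad\text{and}\qquad
\lim_{\kappa\searrow0}\lim_{\ep\searrow0}u(t)
\]
exist in $L^1(\Om)$ and are different. They are the caps whose radii solve,
respectively,
\[
b'=\frac{\gamma-\cos\theta(b)}{\sin\theta(b)}\qquad\text{and}\qquad
b'=\gamma-\cos\theta(b).
\]
\end{corollary}

\subsection{Convergence-existence theorem for fixed mobility}

No limit solution is given in advance in the next statement.

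\begin{theorem}\label{weak}
Let $\tau=\kappa=0$ and let $m>0$ be fixed. Suppose that, as $\ep\searrow0$,
\[
\int_\Om e(u_0)\to\mathsf e_0<\infty,\qquad u_0\to\chi_0\text{ in }L^1(\Om),\qquad
\psi(u_0)\to\chi_{0\G}\text{ in }L^1(\G),
\]
where $0<\int_\Om\chi_0<|\Om|$. Then, along a subsequence,
\begin{gather*}
u\to\chi\text{ in }C([0,T];L^2(\Om)),\qquad
u|_\G\to\chi_\G\text{ in }L^2((0,T)\times\G),\\
\mu\to\mu_*\text{ weakly in }L^2(0,T;H^1(\Om)),\qquad
\int_\Om e\to\mathsf e\text{ weakly star in }L^\infty(0,T),
\end{gather*}
and $\T\to\T_*$ weakly star as measures on $[0,T]\times\overline\Om$. The
functions $\chi\in L^\infty(0,T;BV(\Om))$ and $\chi_\G\in BV((0,T)\times\G)$
take values in $\{0,1\}$, and the following assertions hold.
\begin{enumerate}
\item[(i)] In the weak sense, $\partial_t\chi=m\Delta\mu_*$,
$\partial_\nu\mu_*=0$, $\chi(0)=\chi_0$, and
$\dv\T_*=\nabla(\mu_*\chi)-\chi\nabla\mu_*$ in $\Om$.
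\item[(ii)] Let $\zeta$ and $B$ be smooth time-dependent fields on $\G$ and
$\overline\Om$, with $|\zeta|\le1$ and $B=\nu-\gamma\zeta$ on $\G$. For
a.a.\ $t$,
\begin{align*}
&\mathsf e(t)-\mathsf e_0+m\int_0^t\!\!\int_\Om|\nabla\mu_*|^2
\le\int_\G\bigl(\zeta_\nu(t)\chi_\G(t)-\zeta_\nu(0)\chi_{0\G}\bigr)
+\int_{(0,t)\times\overline\Om}\nabla B:d\T_*\\
&\qquad-\int_0^t\!\!\int_\Om\chi\dv(\mu_*B)
+\int_0^t\!\!\int_\G(\mu_*B_\nu+\dv_\G\zeta_{\rm tan}-\partial_t\zeta_\nu)\chi_\G .
\end{align*}
\item[(iii)] If $\mathsf e(t)=|D\chi(t)|(\Om)$ for a.a.\ $t$, then $\chi_\G$ is
the trace of $\chi$ and $\T_*=(I-n\otimes n)|D\chi|\,dt$, where
$D\chi=n|D\chi|$. If moreover $\chi$ satisfies {\rm(A1)},
$\mathsf e_0=|\Sigma(0)|$ and $\chi_{0\G}$ is the trace of $\chi_0$, then
$\mu_*=H$ on $\Sigma$ and \eqref{l2} holds on $\Lambda$.
\end{enumerate}
\end{theorem}

\section{Relative energy}

In this section we assume (A1)--(A3) and $\delta\le1$. The constants $c,C>0$
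and those implicit in $O(\cdot)$ do not depend on $\ep$, $m$, $u_0$ or $t$.
Statements about $u$ hold for a.a.\ $t$. By \eqref{en},
\begin{equation}\label{bd}
\int_\Om e+\kappa\int_\G e_\G\le C .
\end{equation}

\subsection{Auxiliary fields}

Extend $\Sigma(t)$ smoothly across $\G$. By transversality there are
$\varrho_0,c_0>0$ and smooth functions $s$ on $[0,T]\times\overline\Om$ and
$s_\G$ on $[0,T]\times\G$ with the following properties. Both have the sign of
$2\chi-1$. Where their moduli are at most $\varrho_0$, they are the signed
distances to the extended interface and, within $\G$, to $\Lambda$. The
function $|s|$ is comparable to $\dist(\cdot,\Sigma)$, and on $\G$ to $|s_\G|$.
Finally, $|\partial_\nu s|\le1-2c_0$ on $\G\cap\{|s|\le\varrho_0\}$. We also
fix a smooth field $N$, tangent to $\G$, with $N\cdot\nabla s=1$ on
$\{|s|\le\varrho_0\}$.

Let $\varsigma,K>0$ be given by Lemma~A in the Appendix if $\tau=0$, and equal
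to $1$ otherwise. Take $\eta\in C_c^\infty(-\varrho_0,\varrho_0)$ with
$\eta(x)=1-\varsigma x^2$ near $0$ and $0\le\eta(x)<1$ for $x\ne0$. We define
\begin{gather*}
\xi:=\eta(s)\nabla s,\qquad\xi_\G:=\eta(s_\G)\nabla_\G s_\G,\qquad
G:=\begin{cases}0&\text{if }\tau=0,\\ \dv\xi+\lambda-s&\text{if }\tau>0,\end{cases}\\
a:=\dv\xi+\lambda-G,\qquad a_\G:=c_0\tanh(Ks_\G/c_0),\qquad
g:=\gamma-\xi_\nu+\kappa\dv_\G\xi_\G-a_\G .
\end{gather*}
By (A2), $a=0$ and $G=\tau V$ on $\Sigma$. On $\Lambda$ we have $g=v\sin\theta$
if $\kappa=0$, and $g=v$ if $\kappa>0$. Hence the first variation formula gives
\begin{equation}\label{dE}
E'=\int_\Sigma HV+\int_\Lambda(\cos\theta+\kappa k-\gamma)v
=-\int_\Sigma GV-\int_\Lambda gv .
\end{equation}

\begin{lemma}\label{fields}
There is a smooth field $B$ on $[0,T]\times\overline\Om$ with
$\partial_ts+B\cdot\nabla s=0$ near $\Sigma$ and the following property. If
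$\kappa>0$, then $B_\nu=0$ on $\G$. If $\kappa=0$, there is a smooth field
$\zeta$ on $[0,T]\times\G$ such that $|\zeta|\le1$, $\zeta=n$ on $\Lambda$,
$\zeta_\nu=\xi_\nu+a_\G$, and
\begin{equation}\label{beta}
|B-\nu+\gamma\zeta|\le\tfrac18(1-|\gamma|)\sqrt{1-|\zeta|^2}\quad\text{on }\G.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa>0$, take $B:=-(\partial_ts)N$. If $\kappa=0$, note that
$|\xi_\nu+a_\G|\le1-c_0$ and put, for $\varrho_1\in(0,1)$,
\[
\zeta:=\zeta_\nu\nu+\sqrt{1-\zeta_\nu^2}\;\eta(s_\G/\varrho_1)\nabla_\G s_\G,\qquad
B_0:=-(\partial_ts)\nabla s+(I-\nabla s\otimes\nabla s)\nu,
\]
with $\nu$ extended smoothly to $\Om$. On $\Lambda$ we have
$\partial_ts=V=\gamma-\cos\theta$, so $B_0=\nu-\gamma n$. Therefore, on
$\G\cap\{|s_\G|\le\varrho_1\}$,
\[
|B_0-\nu+\gamma\zeta|\le C(|s_\G|+s_\G^2/\varrho_1^2),\qquad
\sqrt{1-|\zeta|^2}\ge c|s_\G|/\varrho_1,
\]
with constants independent of $\varrho_1$. If we choose first $\varrho_1$ and
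then $\varrho_2/\varrho_1$ small, $B_0$ satisfies \eqref{beta} where
$|s_\G|\le\varrho_2$. Let $B_1$ be a smooth extension of $\nu-\gamma\zeta$.
Take $B:=\phi B_0+(1-\phi)B_1$, where the cutoff $\phi$ equals $1$ near
$\Sigma$ and vanishes on $\G\cap\{|s_\G|\ge\varrho_2\}$.
\end{proof}

We measure the deviation from the optimal profile by
\begin{equation}\label{r}
q:=\nabla u-\frac{\psi'}\ep\xi,\qquad
r:=e-\xi\cdot\nabla\psi=\frac\ep2|q|^2+\frac{2W-|\xi|^2\psi'^2}{2\ep}.
\end{equation}
Since $1-|\xi|\ge cs^2$ and $|\nabla\psi|\le e$, we have
\begin{equation}\label{rr}
\ep|q|^2+s^2e+|s|\psi'|q|\le Cr,\qquad|\nabla\psi|-\xi\cdot\nabla\psi\le r .
\end{equation}
On $\G$ we define $q_\G,r_\G$ in the same way from $\nabla_\G u$, $e_\G$,
$\xi_\G$, and $q_\zeta,r_\zeta$ from the full gradient $\nabla u$, $e$,
$\zeta$. Put $R:=\int_\Om r$ and $R_\G:=\int_\G r_\G$. Put
$R_\zeta:=\int_\G r_\zeta$ if $\kappa=0$, and $R_\zeta:=0$ otherwise.

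With $z:=\psi-\chi$, the relative energy and the error that it will control are
\begin{align*}
\E&:=E_\ep(u)-E+\int_\Om Gz+\int_\G gz,\\
\F&:=R+\kappa R_\G+\int_\Om|sz|+\int_\G|sz| .
\end{align*}
Note that $\F\le C$ and $|\E(0)|\le C\delta$. Since $|z|\le1$,
\begin{equation}\label{z}
\|z\|_{L^1(\Om)}+\|z\|_{L^1(\G)}\le C\sqrt\F .
\end{equation}
We have $\int_\Om\xi\cdot\nabla\psi-|\Sigma|=-\int_\Om z\dv\xi+\int_\G\xi_\nu z$,
and similarly on $\G$. Consequently,
\begin{equation}\label{EE}
\E=R+\kappa R_\G-\int_\Om az+\int_\G|a_\G z|+\lambda\int_\Om z .
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{upsi}
We have $\|u-\psi\|_{L^2(\Om)}^2\le C\ep$ and
$\|u-\psi\|_{L^1(\Om)}\le C(\ep+\sqrt{\ep R})$. If $\kappa=0$, then also
\[
\|u-\psi\|_{L^2(\G)}^2\le C\ep(1+R_\zeta),\qquad
\|u-\psi\|_{L^1(\G)}\le C\bigl(\ep+\sqrt{\ep R_\zeta}\bigr).
\]
\end{lemma}

\begin{proof}
As $|u-\psi|\le C\sqrt W$, it suffices to estimate $W$. The $L^2$ bounds follow
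from \eqref{bd} and from
$c_0e\le(1-|\zeta_\nu|)e\le r_\zeta+\zeta_{\rm tan}\cdot\nabla_\G\psi$, whose
last term has a bounded integral over $\G$. Next, \eqref{r} gives
\[
\sqrt{2W}-|\xi|^2\psi'\le2\bigl(\sqrt{2W}-|\xi|\psi'\bigr)\le2\sqrt{2\ep r}.
\]
Let $\hat u$ be the truncation of $u$ to $[0,1]$. Then
$|\xi|^2\psi'\le\ep\xi\cdot\nabla\hat u+\ep|q|$, and
$\int_\Om\xi\cdot\nabla\hat u=O(1)$ by integration by parts. This proves the
$L^1(\Om)$ bound. On $\G$ we apply the same two estimates to
\[
(1-\zeta_\nu^2)\sqrt{2W}\le\bigl(\sqrt{2W}-|\zeta|^2\psi'\bigr)
+|\zeta_{\rm tan}|^2\psi'.\qedhere
\]
\end{proof}

Since $\int_\Om u$ and $\int_\Om\chi$ are conserved, we infer that
\begin{equation}\label{mass}
\Bigl|\int_\Om z\Bigr|\le C\bigl(\delta+\sqrt{\ep R}\bigr).
\end{equation}

\begin{lemma}\label{coer}
There is $\delta_1>0$ such that $\|z\|_{L^1(\Om)}\le\delta_1$ implies
$\F+\delta\le C\E+C\delta$.
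\end{lemma}

\begin{proof}
If $\tau>0$, then $-az=|sz|$, and the claim follows from \eqref{EE},
\eqref{mass} and the Young inequality.

Let $\tau=0$ and put $z_y:=1_{\{\psi>y\}}-\chi$ for $y\in(0,1)$. Then
$\int_0^1z_y\,dy=z$, $\int_0^1|z_y|\,dy=|z|$, and
\[
\int_0^1\|z_y-z\|_{L^1(\Om)}\,dy=2\int_\Om\psi(1-\psi)\le C\int_\Om W\le C\ep .
\]
Take $\delta_1:=\delta_*/2$, with $\delta_*$ from Lemma~A. That lemma applies
to $\{\psi>y\}$ for all $y$ outside a set of measure $C\ep$. For the remaining
$y$, its inequality holds up to a bounded error. Moreover,
$\int_0^1(\int_\Om z_y)^2dy\le C(|\int_\Om z|+\ep)$. We integrate in $y$ and
use the coarea formula and \eqref{rr} to find
\[
c\int_\Om|sz|\le R-\int_\Om az+\frac12\int_\G|a_\G z|
+C\Bigl(\Bigl|\int_\Om z\Bigr|+\ep\Bigr).
\]
By \eqref{EE}, this bounds the last three terms of $\F$ by
$C\E+C(|\int_\Om z|+\ep)$. Since $|a|\le C|s|$, \eqref{EE} then gives the same
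bound for $R$. We conclude by \eqref{mass}.
\end{proof}

By \eqref{p2}, $\dv\T=(\mu-\tau\ep\partial_tu)\nabla u$. Hence, for every
smooth field $X$,
\begin{equation}\label{st}
\int_\Om\T:\nabla X+\int_\Om(\mu-\tau\ep\partial_tu)X\cdot\nabla u
=\int_\G X\cdot\T\nu .
\end{equation}
This Rellich identity is valid in the class of Proposition~\ref{wp}. Indeed,
$\Delta u\in L^2(\Om)$ and $\partial_\nu u\in L^2(\G)$ imply
$u\in H^{3/2}(\Om)$ and $u|_\G\in H^1(\G)$, with continuous dependence, so one
can approximate $(1-\Delta)u$ and $\partial_\nu u$ by smooth data. Likewise,
for $\kappa>0$ and tangential $X$,
\begin{equation}\label{stG}
\int_\G\T_\G:\nabla_\G X+\int_\G\mu_\G X\cdot\nabla_\G u=0 .
\end{equation}

Let $\bar\mu$ be the mean value of $\mu$, and put
\begin{gather*}
M:=\|\nabla\mu\|_{L^2(\Om)},\qquad
w:=\tau\partial_tu-G\psi'/\ep,\qquad D:=\int_\Om\ep w^2,\\
w_\G:=\partial_tu-g\psi'/\ep,\qquad D_\G:=\int_\G\ep w_\G^2 .
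\end{gather*}
Thus $w=0$ if $\tau=0$. From now on we suppose that
$\|z\|_{L^1(\Om)}\le\delta_1$, with $\delta_1$ decreased if necessary, and that
$\delta$ is small.

\begin{lemma}\label{chem}
We have $|\bar\mu-\lambda|\le C(\sqrt\F+\sqrt D+M+\ep)$. For every $\alpha>0$
and all $\delta$ small enough depending on $\alpha$,
\[
\mathcal I:=\int_\Om\mu B\cdot\nabla u-\lambda\int_\Om B\cdot\nabla\psi
\le\alpha(mM^2+D+R_\zeta)+C_\alpha(\F+\delta).
\]
\end{lemma}

\begin{proof}
Let $X$ be either $B$ or a field with compact support in $\Om$. We integrate by
parts in $\int_\Om(\mu-\bar\mu)X\cdot\nabla u$ and in
$\bar\mu\int_\Om X\cdot\nabla(u-\psi)$. The Poincar\'e and trace inequalities
and Lemma~\ref{upsi} give
\begin{equation}\label{mu1}
\Bigl|\int_\Om\mu X\cdot\nabla u-\bar\mu\int_\Om X\cdot\nabla\psi\Bigr|
\le CM+C(M+|\bar\mu|)\bigl(\ep+\sqrt{\ep R}+\sqrt{\ep R_\zeta}\bigr),
\end{equation}
where $R_\zeta$ can be omitted if $X_\nu=0$.

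First choose $X$ smooth in $(t,x)$, compactly supported in $\Om$, with
$\int_\Sigma X\cdot n=1$. We have
\begin{equation}\label{T1}
\T=(\xi\cdot\nabla\psi)I-\xi\otimes\nabla\psi+rI-\ep q\otimes\nabla u,
\end{equation}
and the last two terms are $O(\sqrt R)$ in $L^1(\Om)$. In the terms that are
linear in $\nabla\psi$ we may replace $\psi$ by $\chi$, with an error
$O(\|z\|_{L^1(\Om)})$. Since $\tau\ep\partial_tu=\ep w+G\psi'$, identity
\eqref{st} yields
\[
\int_\Om\mu X\cdot\nabla u=\int_\Sigma(H+\tau V)X\cdot n+O(\sqrt\F+\sqrt D)
=\lambda+O(\sqrt\F+\sqrt D).
\]
Also $\int_\Om X\cdot\nabla\psi=1+O(\|z\|_{L^1(\Om)})$. Now \eqref{mu1} gives
the first claim, because $\|z\|_{L^1(\Om)}+\ep+\sqrt{\ep R}$ is small and the
corresponding multiple of $|\bar\mu-\lambda|$ can be absorbed.

Next take $X=B$. As $\int_\Sigma B\cdot n=-\int_\Sigma V=0$, \eqref{z} implies
$\int_\Om B\cdot\nabla\psi=O(\sqrt\F)$. Therefore
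\[
\mathcal I\le C(\sqrt\F+\sqrt D+M+\ep)\sqrt\F+CM
+C(1+M+\sqrt D)\bigl(\ep+\sqrt{\ep\F}+\sqrt{\ep R_\zeta}\bigr).
\]
The second claim follows from the Young inequality and
$\ep+1/m\le\delta\le1$.
\end{proof}

\subsection{Estimates for the stress}

Let
$S:=\xi\dv B+(B\cdot\nabla)\xi-B\dv\xi-(\xi\cdot\nabla)B$. This is the
divergence of the antisymmetric tensor $\xi\otimes B-B\otimes\xi$, so that
\begin{equation}\label{S}
\int_\Om S\cdot\nabla\psi=\int_\G Y_0\cdot\nabla_\G\psi,\qquad
Y_0:=B_\nu\xi-\xi_\nu B .
\end{equation}

\begin{lemma}\label{expand}
We have
\[
\T:\nabla B=(\partial_t\xi+S+B\dv\xi)\cdot\nabla\psi+O(r).
\]
If $\kappa>0$, there is a smooth function $f$ on $[0,T]\times\G$ such that
\[
\int_\G\T_\G:\nabla_\G B=\int_\G(\partial_t\xi_\G+B\dv_\G\xi_\G)\cdot\nabla_\G\psi
-\int_\G f\psi'\xi_\G\cdot q_\G+O(R_\G).
\]
\end{lemma}

\begin{proof}
By \eqref{r},
\[
\ep\nabla u\otimes\nabla u=\xi\otimes\nabla\psi+\nabla\psi\otimes\xi
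-\ep^{-1}\psi'^2\xi\otimes\xi+\ep q\otimes q .
\]
With $((\nabla B)^T\xi)_j=\sum_i\xi_i\partial_jB_i$, it follows that
\[
\T:\nabla B=\bigl(\xi\dv B-(\xi\cdot\nabla)B-(\nabla B)^T\xi\bigr)\cdot\nabla\psi
+\frac{\psi'^2}\ep\xi\cdot(\nabla B)^T\xi+O(r).
\]
Put $\varphi:=\eta(s)(\partial_ts+B\cdot\nabla s)$. Since $\xi$ is the gradient
of a function of $s$,
\[
(\nabla B)^T\xi=\nabla\varphi-\partial_t\xi-(B\cdot\nabla)\xi .
\]
Moreover, $(\partial_t+B\cdot\nabla)|\xi|^2=O(s^2)$, because
$\partial_ts+B\cdot\nabla s$ vanishes on $\Sigma$. By \eqref{rr} we obtain
\[
\T:\nabla B=(\partial_t\xi+S+B\dv\xi)\cdot\nabla\psi-\psi'q\cdot\nabla\varphi+O(r).
\]
As $\varphi=0$ near $\Sigma$, the first claim follows.

If $\kappa>0$, then $B$ is tangential and $B\cdot n_\G=-v=-\partial_ts_\G$ on
$\Lambda$. The same computation thus applies on $\G$. The analogue of
$S\cdot\nabla\psi$ has zero integral. The analogue $\varphi_\G$ of $\varphi$
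vanishes on $\Lambda$, so $\nabla_\G\varphi_\G=f\xi_\G+O(|s|)$ with
$f:=\xi_\G\cdot\nabla_\G\varphi_\G$.
\end{proof}

The next lemma is the key to the case $\kappa=0$. It uses only \eqref{p4}.

\begin{lemma}\label{wall}
Let $\kappa=0$, and let $\zeta$, $B$ be any fields on $\G$ with $|\zeta|\le1$
that satisfy \eqref{beta}. Put $Y:=B_\nu\zeta-\zeta_\nu B$. Then, a.e.\ on $\G$,
\begin{equation}\label{wi}
-\ep|\partial_tu|^2+(\gamma-\zeta_\nu)\psi'\partial_tu-B\cdot\T\nu
+Y\cdot\nabla_\G\psi\le-\tfrac12(1-|\gamma|)r_\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Write $q,r$ for $q_\zeta,r_\zeta$. Condition \eqref{p4} reads
$\ep\partial_tu=(\gamma-\zeta_\nu)\psi'-\ep q_\nu$. Hence the first two terms
in \eqref{wi} add up to $(\gamma-\zeta_\nu)\psi'q_\nu-\ep q_\nu^2$. Next,
\[
B\cdot\T\nu=eB_\nu-(\zeta_\nu\psi'+\ep q_\nu)B\cdot\nabla u
=B_\nu r+Y\cdot\nabla_\G\psi-\ep q_\nu B\cdot q-\psi'q_\nu B\cdot\zeta .
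\]
So the left-hand side of \eqref{wi} equals
\begin{equation}\label{w2}
-B_\nu r+\ep q_\nu(B-\nu)\cdot q+\psi'q_\nu(\gamma-\zeta_\nu+B\cdot\zeta).
\end{equation}
Put $\rho:=\sqrt{1-|\zeta|^2}$ and introduce the following vectors of
$\R^{d+1}$:
\[
\hat\nu:=(\nu,0),\qquad\hat\zeta:=(\zeta,\rho),\qquad\hat q:=(q,-\rho\psi'/\ep).
\]
The first two have unit length, and $\ep|\hat q|^2\le2r$. For
$B=\nu-\gamma\zeta$, expression \eqref{w2} becomes
\[
-r+\gamma\,\hat\nu\cdot(rI-\ep\hat q\otimes\hat q)\hat\zeta\le-(1-|\gamma|)r,
\]
since the eigenvalues of the matrix lie in $[-r,r]$. Adding
$\beta:=B-\nu+\gamma\zeta$ to this field changes \eqref{w2} by at most
$|\beta|(3r+\psi'|q|)$. As $\rho\psi'|q|\le r$, \eqref{beta} bounds this change
by $\frac12(1-|\gamma|)r$.
\end{proof}

For $\kappa>0$ we must estimate the term containing $f$ in
Lemma~\ref{expand}. The Cauchy--Schwarz inequality only gives $O(\sqrt\F)$,
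which would not suffice.

\begin{lemma}\label{disc}
Let $\kappa>0$, $\omega:=\min\{\F+\delta,1/4\}$ and $\ell:=\log(1/\omega)$. For
every $\alpha>0$,
\[
\Bigl|\int_\G f\psi'\xi_\G\cdot q_\G\Bigr|
\le\alpha(M^2+D+D_\G)+C_\alpha\ell(\F+\delta).
\]
\end{lemma}

\begin{proof}
We omit the index $\G$ on $\xi$, $q$, $r$ and $\nabla$. Let $\vartheta$ be the
characteristic function of $(\omega,1-\omega)$. Define $b$ by
$b'=\vartheta/\psi'$ and $b(1/2)=0$, and put $\Phi:=b\psi'$. Then $\Phi$
vanishes outside $(0,1)$, $|b|+|\Phi'|\le C\ell$, and
\[
\Phi'\psi'-\Phi\psi''=\vartheta\psi'.
\]
We test $\mu_\G$ with $f\Phi(u)$ and get
\[
\int_\G\mu_\G f\Phi=\int_\G f\bigl(\ep\Phi'|\nabla u|^2+\ep^{-1}W'\Phi\bigr)
+\ep\int_\G\Phi\nabla u\cdot\nabla f .
\]
The last term is $O(\ep\ell)$, by integrating a primitive of $\Phi$ by parts.
On $\{0<u<1\}$ we have $W'=\psi'\psi''$ and
$|\xi|^2\psi'/\ep=\xi\cdot\nabla u-\xi\cdot q$. Therefore
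\begin{align*}
\ep\Phi'|\nabla u|^2+\ep^{-1}W'\Phi
&=2\Phi'\psi'\xi\cdot q+(\Phi\psi')'|\xi|^2\psi'/\ep+O(\ell r)\\
&=\vartheta\psi'\xi\cdot q+\xi\cdot\nabla(b\psi'^2)+O(\ell r).
\end{align*}
Since $\int_\G\psi'^2\le C\ep$ by \eqref{bd}, one more integration by parts
gives
\begin{equation}\label{d1}
\Bigl|\int_\G f\vartheta\psi'\xi\cdot q\Bigr|
\le C\ell\bigl(R_\G+\ep+\sqrt\ep\,\|\mu_\G\|_{L^2(\G)}\bigr).
\end{equation}

To treat $1-\vartheta$, note that \eqref{r} implies
$\psi'^2/\ep\le2\xi\cdot\nabla\psi+6r$. The primitive of $(1-\vartheta)\psi'$
that vanishes at $0$ is $O(\omega^2)$. Hence
\begin{equation}\label{d2}
\int_\G(1-\vartheta)\psi'|q|\le R_\G+\int_\G(1-\vartheta)\frac{\psi'^2}\ep
\le C(R_\G+\omega^2).
\end{equation}

It remains to bound $\mu_\G$. We take $X=\nu$ on $\G$ in \eqref{st}, and
observe that $\nu\cdot\T\nu=e_\G-\frac\ep2|\partial_\nu u|^2$. We integrate the
term with $\mu$ by parts, and use \eqref{bd} and Lemma~\ref{chem}. This gives
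\[
\int_\G\ep|\partial_\nu u|^2\le C(1+M+|\bar\mu|+\sqrt D)\le C(1+M+\sqrt D).
\]
By \eqref{p4}, then,
$\|\mu_\G\|_{L^2(\G)}\le C\sqrt\ep\,(1+M+\sqrt D+\sqrt{D_\G})$. The claim
follows from \eqref{d1}, \eqref{d2} and the Young inequality, as
$\ep\ell\le C$.
\end{proof}

\section{Proof of the convergence theorem}

\subsection*{Proof of Theorem~\ref{main}}

The function $t\mapsto\|z(t)\|_{L^1(\Om)}$ is continuous and is $O(\delta)$ at
$t=0$. Let $[0,T_*]\subset[0,T]$ be the largest interval on which it does not
exceed $\delta_1$. We work on this interval. Inequalities for $\E'$ are
understood after integration over $(0,t)$.

We differentiate $\int_\Om Gz$ and $\int_\G gz$. The contributions of
$\partial_t\chi$ cancel $-E'$ by \eqref{dE}. We then use \eqref{en} and add
\eqref{st} with $X=B$. The result is
\begin{align}
\E'\le{}&-mM^2+\mathcal I+\int_\Om\bigl(\T:\nabla B+\lambda B\cdot\nabla\psi
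+z\,\partial_tG\bigr)\notag\\
&+\int_\Om\bigl(-\tau\ep|\partial_tu|^2+G\psi'\partial_tu
-\tau\ep\partial_tu\,B\cdot\nabla u\bigr)\notag\\
&+\int_\G\bigl(-\ep|\partial_tu|^2+g\psi'\partial_tu-B\cdot\T\nu
+z\,\partial_tg\bigr).\label{m1}
\end{align}

\emph{The bulk terms.} The second line vanishes if $\tau=0$. If $\tau>0$, its
integrand equals $-\ep w(\partial_tu+B\cdot\nabla u)-GB\cdot\nabla\psi$, where
\[
\tau(\partial_tu+B\cdot\nabla u)=w+\tau B\cdot q+(G+\tau B\cdot\xi)\psi'/\ep .
\]
The function $G+\tau B\cdot\xi$ vanishes on $\Sigma$, so it is $O(|s|)$. By
\eqref{rr}, the second line is at most $-cD+CR-\int_\Om GB\cdot\nabla\psi$.

By Lemma~\ref{expand} and the definition of $a$, the remaining bulk integrals
amount to
\[
\int_\Om S\cdot\nabla\psi+\int_\Om(\partial_t\xi+aB)\cdot\nabla\psi
+\int_\Om z\,\partial_tG+O(R).
\]
The field $\partial_t\xi+aB$ is orthogonal to $n$ on $\Sigma$. So we may
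replace $\psi$ by $z$ in the second integral and integrate by parts. The
coefficient of $z$ in $\Om$ becomes
\[
\partial_tG-\dv(\partial_t\xi+aB)=\lambda'-\partial_ta-\dv(aB)=\lambda'+O(|s|),
\]
because $a$ vanishes on $\Sigma(t)$, which moves with normal velocity given by
$B$. The coefficient of $z$ on $\G$ is $\partial_t\xi_\nu+O(|s|)$. In view of
\eqref{mass} and \eqref{S}, we arrive at
\begin{equation}\label{m2}
\E'\le-mM^2-cD+\mathcal I+C(\F+\delta)+\mathcal B,
\end{equation}
where
\[
\mathcal B:=\int_\G\bigl(-\ep|\partial_tu|^2+g\psi'\partial_tu-B\cdot\T\nu
+Y_0\cdot\nabla_\G\psi+z\,\partial_t(g+\xi_\nu)\bigr).
\]

\emph{The boundary terms for $\kappa=0$.} Here $g=\gamma-\zeta_\nu$ and
$g+\xi_\nu=\gamma-a_\G$. The tangential field
$Y_0-Y=a_\G B-B_\nu(\zeta-\xi)$ vanishes on $\Lambda$. Thus Lemma~\ref{wall}
and an integration by parts give
\[
\mathcal B\le-cR_\zeta-\int_\G\bigl(\dv_\G(Y_0-Y)+\partial_ta_\G\bigr)z .
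\]
We claim that the last bracket vanishes on $\Lambda$. Let $j$ be the derivative
of $\zeta-\xi$ in the direction $n_\G$ at a point of $\Lambda$. Both $|\zeta|$
and $|\xi|$ are maximal there, so $j\cdot n=0$. Also $j\cdot\nu=K$, since
$\zeta_\nu-\xi_\nu=a_\G$. Hence $j\cdot n_\G=-K\cot\theta$, and
\[
\dv_\G(Y_0-Y)=K(B\cdot n_\G+B_\nu\cot\theta)=\frac{K\,B\cdot n}{\sin\theta}
=-Kv=-\partial_ta_\G .
\]
This proves the claim, and therefore
\begin{equation}\label{b0}
\mathcal B\le-cR_\zeta+C\F .
\end{equation}

\emph{The boundary terms for $\kappa>0$.} Now $B_\nu=0$ and $Y_0=-\xi_\nu B$.
By \eqref{p4},
\[
-B\cdot\T\nu=\ep\partial_\nu u\,B\cdot\nabla_\G u
=(\gamma\psi'-\ep\partial_tu-\kappa\mu_\G)B\cdot\nabla_\G u .
\]
We use \eqref{stG}, Lemma~\ref{expand} and the definition of $g$ to obtain
\begin{align*}
\mathcal B={}&-\int_\G\ep w_\G(\partial_tu+B\cdot\nabla_\G u)
-\kappa\int_\G f\psi'\xi_\G\cdot q_\G+O(R_\G)\\
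&+\int_\G(a_\G B+\kappa\partial_t\xi_\G)\cdot\nabla_\G\psi
+\int_\G z\,\partial_t(\kappa\dv_\G\xi_\G-a_\G).
\end{align*}
Since $g+B\cdot\xi_\G=0$ on $\Lambda$, the first integral is treated as in the
bulk, and contributes at most $-\frac12D_\G+CR_\G$. Also as in the bulk, the
second line equals $-\int_\G(\partial_ta_\G+\dv_\G(a_\G B))z=O(\F)$. By
Lemma~\ref{disc}, for every small $\alpha>0$,
\begin{equation}\label{b1}
\mathcal B\le\alpha(M^2+D)+C_\alpha\ell(\F+\delta).
\end{equation}

\emph{Conclusion.} We insert \eqref{b0} or \eqref{b1} and Lemma~\ref{chem} into
\eqref{m2}, with $\alpha$ small. By Lemma~\ref{coer}, the function
$y:=\F+\delta$ satisfies
\[
y(t)\le C\delta+C\int_0^t\Xi(y),\qquad
\Xi(y):=\begin{cases}y&\text{if }\kappa=0,\\
-y\log\min\{y,1/4\}&\text{if }\kappa>0.\end{cases}
\]
The function $\Xi$ is increasing. Comparison with the corresponding
differential equation gives $y\le C\delta^\sigma$ for small $\delta$, with
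$\sigma=1$ if $\kappa=0$ and $\sigma=\exp(-CT)$ otherwise. By \eqref{z}, we
have $\|z\|_{L^1(\Om)}<\delta_1$ on $[0,T_*]$ when $\delta_0$ is small. Hence
$T_*=T$.

The asserted $L^1$ estimates now follow from \eqref{z} and Lemma~\ref{upsi}.
Finally, $|\E|\le C(\F+\delta)$ by \eqref{EE} and \eqref{mass}. The definition
of $\E$ and \eqref{z} then give the estimate for $E_\ep-E$. \qed

\subsection*{Proof of Corollary~\ref{cor}}

We first construct initial data for an arbitrary droplet as in (A1). Let
$p(x):=(1+\exp(-6x))^{-1}$, so that $p'=\psi'(p)$. Let $\beta_0$ be a smooth
positive extension of $s_\G/s$ to $\overline\Om$ at $t=0$. Let $\phi$ be a
cutoff on $[0,\infty)$ with $\phi(0)=1$ and support in $[0,1]$. Put
\[
u_0:=p(\tilde s/\ep),\qquad
\tilde s:=s\bigl(1+(\beta_0-1)\phi(\dist(\cdot,\G)/\ep)\bigr).
\]
Then $u_0=p(s_\G/\ep)$ on $\G$, and $u_0=p(s/\ep)$ at distance at least $\ep$
from $\G$. In the remaining layer,
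$e\le C\ep^{-1}(1+s^2/\ep^2)\exp(-c|s|/\ep)$, whose integral is $O(\ep)$. Hence
$\int_\Om e=|\Sigma|+O(\ep)$ and $\int_\G e_\G=|\Lambda|+O(\ep)$. It follows
that $\delta=O(\ep+1/m)$ for every $\kappa\ge0$.

Now let $A(0)$ be the given cap. On a short time interval, the caps solving
\eqref{l2}, or \eqref{l3} with $\kappa\le1$, satisfy (A1)--(A3). The $L^1(\Om)$
estimate of Theorem~\ref{main} holds for every $t$ by continuity. The first
iterated limit is thus identified by Proposition~\ref{wp} and the case
$\kappa=0$ of the theorem. The second is identified by the case $\kappa>0$ and
by letting $\kappa\searrow0$ in $b'=\gamma-\cos\theta(b)-\kappa(d-2)/b$. The
two values of $b'(0)$ differ by the assumption on the angle. \qed

\section{The case of a fixed mobility}

In this section we prove Theorem~\ref{weak}. Of the previous material we use
only \eqref{st}, \eqref{T1} and Lemma~\ref{wall}, none of which needs a limit
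droplet. The compactness argument in the bulk is the standard one
(cf.\ \cite{Ch}).

By \eqref{en}, $\psi$ is bounded in $L^\infty(0,T;BV(\Om))$, $\partial_tu$ is
bounded in $L^2(0,T;H^1(\Om)^*)$, and $\|u-\psi\|_{L^2(\Om)}\le C\sqrt\ep$. By
the Ascoli theorem, $u\to\chi$ in $C([0,T];L^2(\Om))$ along a subsequence, with
$\chi\in\{0,1\}$. The set $\{\chi(t):t\in[0,T]\}$ is compact in $L^2(\Om)$, and
by mass conservation it contains no constant. Hence there are finitely many
compactly supported fields $X_i$ such that
$\max_i|\int_\Om u\dv X_i|\ge c$ for all $t$ and small $\ep$. Now \eqref{st}
gives $|\bar\mu|\le C(1+M)$, so $\mu$ is bounded in $L^2(0,T;H^1(\Om))$. We
extract the weak limits $\mu_*$, $\mathsf e$, $\T_*$, and obtain (i) from
\eqref{p1}, \eqref{p3} and \eqref{st}.

Let $\zeta$ and $B$ be as in (ii). In Lemma~\ref{wall} we then have
$Y=\zeta_{\rm tan}$. Combining that lemma with \eqref{en} and \eqref{st}, we
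find
\begin{align}
&\Bigl[\int_\Om e-\int_\G\zeta_\nu\psi\Bigr]_0^t+m\int_0^tM^2
+\frac{1-|\gamma|}2\int_0^t\!\!\int_\G r_\zeta
\le\int_0^t\!\!\int_\Om\bigl(\T:\nabla B-u\dv(\mu B)\bigr)\notag\\
&\qquad+\int_0^t\!\!\int_\G\bigl(\mu B_\nu u
+(\dv_\G\zeta_{\rm tan}-\partial_t\zeta_\nu)\psi\bigr).\label{f1}
\end{align}
For $\zeta=0$ we have $r_\zeta=e$. Since $u^2\le C(1+\ep e)$, this choice shows
that $\int_0^T\!\int_\G e\le C$. Together with \eqref{en}, it bounds
$\partial_t\psi$ and $\nabla_\G\psi$ in $L^1((0,T)\times\G)$. Hence $\psi$, and
also $u$, converge in $L^2((0,T)\times\G)$ along a further subsequence to a
function $\chi_\G$ of bounded variation with values in $\{0,1\}$. We can now
pass to the limit in \eqref{f1}, tested against nonnegative functions of $t$.
This proves (ii).

To prove (iii), define $r$ by \eqref{r} for an arbitrary smooth field $\xi$
with $|\xi|\le1$. Under the hypothesis on $\mathsf e$,
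\[
0\le\lim\int_0^T\!\!\int_\Om r=\int_0^T\Bigl\{\int_\Om(1-\xi\cdot n)\,d|D\chi|
+\int_\G\xi_\nu(\chi-\chi_\G)\Bigr\}.
\]
We let $\xi$ approximate $n$ with respect to $|D\chi|\,dt$, and
$\operatorname{sign}(\chi_\G-\chi)\nu$ on $\G$. This gives $\chi_\G=\chi$ on
$\G$. The above limit can then be made arbitrarily small, and \eqref{T1}
identifies $\T_*$.

Finally, let $\chi$ satisfy (A1). Then (i) yields $\mu_*=H$ on $\Sigma$ and
$\int_\Sigma HV=-m\int_\Om|\nabla\mu_*|^2$. The outer conormal of $\Sigma$ is
$\nu\sin\theta-n_\G\cos\theta$. Choose $\zeta=\nu\cos\theta'+n_\G\sin\theta'$
on $\Lambda$, with an arbitrary smooth function $\theta'$. By the first
variation formula and the divergence theorem on $\Sigma$, (ii) reduces to
\[
\int_0^t\!\!\int_\Lambda\bigl((\cos\theta-\cos\theta')v
+\gamma\sin(\theta-\theta')+\sin\theta'-\sin\theta\bigr)\le0 .
\]
Equality holds for $\theta'=\theta$. The first variation with respect to
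$\theta'$ must therefore vanish there, and this is \eqref{l2}. \qed

\section*{Appendix}
\renewcommand{\theequation}{a.\arabic{equation}}
\setcounter{equation}{0}

We keep the notation of Subsection~3.1. For a set $U\subset\Om$ of finite
perimeter, with inner normal $n_U$, we put
$\mathcal T(U):=\int_{\partial^*U\cap\Om}(1-\xi\cdot n_U)$.

\begin{lemmaa}
Let $\tau=0$ and assume {\rm(A1)--(A3)}. For suitable $\varsigma$ and $K$ there
are $c,\delta_*>0$ with the following property. If $t\in[0,T]$ and
$z:=1_U-\chi(t)$ satisfies $\|z\|_{L^1(\Om)}\le\delta_*$, then
\begin{equation}\label{a1}
\mathcal T(U)-\int_\Om az+\frac12\int_\G|a_\G z|+K\Bigl(\int_\Om z\Bigr)^2
\ge c\int_\Om|sz| .
\end{equation}
\end{lemmaa}

\begin{proof}
There are $\varsigma\in(0,1/2)$ and $K_0$ such that, for all $t$ and all
$h\in H^1(\Sigma(t))$,
\begin{equation}\label{a2}
(1-\varsigma)\int_\Sigma|\nabla_\Sigma h|^2
-\int_\Sigma(|\nabla_\Sigma n|^2+3\varsigma)h^2
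+K_0\int_\Lambda h^2+K_0\Bigl(\int_\Sigma h\Bigr)^2\ge0 .
\end{equation}
Otherwise, counterexamples normalized in $L^2$, with $\varsigma\to0$ and
$K_0\to\infty$, would converge to a function contradicting (A3). This fixes
$\varsigma$.

For small $\varrho\le1/K$, the flow of $N$ provides coordinates
$(y,s)\in\Sigma\times(-\varrho,\varrho)$ on $\{|s|<\varrho\}$, in which $\G$
corresponds to $y\in\Lambda$. The Jacobian is $1+O(s)$, and lengths along the
level sets of $s$ are distorted by $1+O(s)$. Since
$\nabla s\cdot\nabla\Delta s=-|D^2s|^2$, we have
\begin{equation}\label{a3}
a=-(|\nabla_\Sigma n|^2(y)+2\varsigma)s+O(s^2).
\end{equation}
Define
\[
h(y):=\int_{-\varrho}^\varrho z\,ds,\qquad P(y):=\int_{-\varrho}^\varrho|sz|\,ds .
\]
As $|z|\le1$ and $sz\le0$, we have $h^2\le2P$. Hence
$\int_\G|a_\G z|\ge c_1K\int_\Lambda h^2$, with $c_1>0$ independent of $K$. We
fix $K\ge K_0(1+1/c_1)$. The number $\varrho$ is chosen below.

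Suppose that the lemma is false. Then there are $t_j$ and $U_j$ with
$\|z_j\|_{L^1(\Om)}\to0$ for which the left-hand side of \eqref{a1} is less
than $\sigma_j^2/j$, where $\sigma_j^2:=\int_\Om|sz_j|>0$. We may assume that
$t_j$ converges, and we identify the surfaces $\Sigma(t_j)$ by smoothly
converging diffeomorphisms. Since $|a|\le C|s|$,
\begin{equation}\label{a4}
\mathcal T(U_j)+\int_\G|sz_j|\le C\sigma_j^2\to0 .
\end{equation}

\emph{Step 1.} Let $\phi$ be a smooth function of $s$ that vanishes near $0$.
By \eqref{a4}, $\|\phi z_j\|_{BV}\le C_\phi\sigma_j^2$. The Sobolev and
H\"older inequalities give
\[
\|\phi z_j\|_{L^1}\le C_\phi\sigma_j^2\|z_j\|_{L^1}^{1/d}=o(\sigma_j^2).
\]
Consequently, $\int_\Om s^2|z_j|=o(\sigma_j^2)$,
$\int_\Sigma P_j=\sigma_j^2+o(\sigma_j^2)$ and
$\int_\Om z_j=\int_\Sigma h_j+O(\sigma_j^2)$.

\emph{Step 2.} The coordinate directions $\partial_y$ are orthogonal to
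$\nabla s$. On $\partial^*U_j\cap\{|s|<\varrho\}$ we have
\[
1-(n_{U_j}\cdot\nabla s)^2\le2(1-\xi\cdot n_{U_j}),\qquad
s^2\le C(1-\xi\cdot n_{U_j}).
\]
It follows that $|DP_j|(\Sigma)\le C\mathcal T(U_j)$. Also, for every smooth
tangent field $X$ on $\Sigma$, not necessarily vanishing on $\Lambda$,
\begin{equation}\label{a5}
\Bigl|\int_\Sigma X\cdot Dh_j\Bigr|\le(1+C\varrho)\sqrt{2\mathcal T(U_j)}
\Bigl(\int_{\partial^*U_j\cap\{|s|<\varrho\}}|X(y)|^2\Bigr)^{1/2}.
\end{equation}
The last integral has upper limit at most $\int_\Sigma|X|^2$. Indeed, for every
smooth $f\ge0$ on $\overline\Om$,
\[
\int_{\partial^*U_j\cap\Om}f=\int_\Om f\xi\cdot D1_{U_j}+O(\mathcal T(U_j))
\to\int_\Sigma f,
\]
because $z_j\to0$ in $L^1(\Om)$ and in $L^1(\G)$. Thus $P_j/\sigma_j^2$ and
$h_j/\sigma_j$ are bounded in $BV(\Sigma)$. In particular, $P_j/\sigma_j^2$ is
equi-integrable.

\emph{Step 3.} If the slice of $U_j$ over $y$ is an interval $(s_0,\varrho)$
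with $s_0\in[-\varrho,\varrho]$, then $P_j(y)=h_j(y)^2/2$. Almost every other
slice contains a point of $\partial^*U_j$ at which $n_{U_j}\cdot N<0$, and
there $1-\xi\cdot n_{U_j}\ge c$. By the slicing theory of $BV$ functions, the
corresponding $y$ form a set of measure at most $C\mathcal T(U_j)\to0$.
Equi-integrability now gives $\int_\Sigma|P_j-h_j^2/2|=o(\sigma_j^2)$. Along a
subsequence, therefore,
\[
h_j/\sigma_j\to h\quad\text{in }L^2(\Sigma),\qquad\int_\Sigma h^2=2 .
\]
By \eqref{a5}, the measures $Dh_j/\sigma_j$ converge weakly star on the closed
surface $\Sigma$ to an $L^2$ field. Hence $h\in H^1(\Sigma)$ and
\[
\int_\Sigma|\nabla_\Sigma h|^2\le2(1+C\varrho)^2
\liminf\frac{\mathcal T(U_j)}{\sigma_j^2}.
\]
Integration by parts shows that the traces of $h_j/\sigma_j$, which are bounded
in $L^2(\Lambda)$, converge weakly to the trace of $h$.

We choose $\varrho$ with $(1+C\varrho)^{-2}\ge1-\varsigma$. We divide the
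left-hand side of \eqref{a1} by $\sigma_j^2/2$ and pass to the limit, using
\eqref{a3} and Step~1. This yields
\[
0\ge(1-\varsigma)\int_\Sigma|\nabla_\Sigma h|^2
-\int_\Sigma(|\nabla_\Sigma n|^2+2\varsigma)h^2
+c_1K\int_\Lambda h^2+2K\Bigl(\int_\Sigma h\Bigr)^2 .
\]
By \eqref{a2}, the right-hand side is at least $2\varsigma$, a contradiction.
\end{proof}

\end{document}
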